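\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proofofclaim}{\noindent\textsc{Proof of the Claim:}}{\hfill$\Diamond$\medskip}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\FPT}{\ensuremath{\mathsf{FPT}}}
\newcommand{\Wone}{\ensuremath{\mathsf{W[1]}}}
\newcommand{\MinSAT}[1]{\textup{\textsc{Min SAT}(\ensuremath{#1})}}
\newcommand{\WMinSAT}[1]{\textup{\textsc{Weighted Min SAT}(\ensuremath{#1})}}

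\title{Complexity dichotomy for Boolean CSPs of unbounded arity\\ parameterized by the number of unsatisfied constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\MinSAT{\Gamma} asks whether a formula over a Boolean constraint language $\Gamma$ becomes satisfiable after deleting at most $k$ constraints. Its weighted version also bounds their total weight. Kim, Kratsch, Pilipczuk and Wahlstr\"om (SIAM J.\ Comput.\ 2025) classified both problems as \FPT{} or \Wone-hard for every \emph{finite} $\Gamma$. We remove the finiteness assumption. We classify both problems for every Boolean language, whether the constraints are given by lists of tuples, by truth tables or by prime clauses.

The classification does not follow from the finite one, since a language can be hard while all its finite sublanguages are tractable. For lists and tables, the only new source of hardness is the ability to express long implication chains, and chains of logarithmic length already give \Wone-hardness. On the positive side, we replace the dependence on the arity in both algorithms of Kim et al.\ by a dependence on the length of such chains.
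\end{abstract}

\section{Introduction}

A \emph{Boolean constraint language} $\Gamma$ is a set of relations over $\{0,1\}$. A \emph{constraint} applies one of them to a tuple of variables, and a \emph{formula} $\F$ is a multiset of constraints. A \emph{deletion set} is a set $Z\subseteq\F$ such that $\F-Z$ is satisfiable. The problem \MinSAT{\Gamma} asks for a deletion set of size at most $k$. In \WMinSAT{\Gamma} the constraints have positive integer weights, and $Z$ must also have weight at most a given number $W$. The parameter is always $k$, and $n$ denotes the size of the input.

Many basic problems of parameterized complexity have this form, including \textsc{Edge Bipartization}, \textsc{Almost 2-SAT}~\cite{RO09} and \textsc{$\ell$-Chain SAT}~\cite{CEM17}. Using flow-augmentation~\cite{FA1}, Kim, Kratsch, Pilipczuk and Wahlstr\"om~\cite{FA3} determined for every finite $\Gamma$ whether each of the two problems is \FPT{} or \Wone-hard. Their algorithms now serve as general solvers for other deletion problems; see~\cite{DJOOW26} for a recent example.

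These algorithms take time $2^{\poly(k,b)}n^{\Oh(1)}$, where $b$ is the largest arity of a constraint. However, natural constraints such as ``at most one of these variables is true'' come in every arity. They appear, for instance, when a value from an alphabet of unbounded size is encoded by Boolean variables. In this paper we determine when the dependence on the arity can be avoided.

\subsection{Our results}

For infinite languages we must say how the input is written. We record each constraint as the relation that it imposes on its \emph{distinct} variables. Accordingly, we always replace $\Gamma$ by its closure under identifying and permuting arguments. This leaves the available constraints unchanged, and for finite $\Gamma$ it has no effect on the complexity. Without this convention there is no dichotomy (Proposition~\ref{prop:ladner}).

The relation is given either \emph{explicitly}, as a list of tuples or as a truth table, or \emph{clausally}, as a CNF formula consisting of prime clauses. Here a clause is \emph{prime} if the relation implies it but implies no proper subclause. The \emph{width} of a relation is the largest size of a prime clause. Inputs are promised to be over $\Gamma$, and we make no computability assumption on $\Gamma$.

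We use the following terms from~\cite{FA3}. A relation is \emph{bijunctive} if it has a 2-CNF definition. It is \emph{IHS$-$} if it can be defined by assignments, implications and negative clauses of any size, and \emph{IHS$+$} if it can be defined by assignments, implications and positive clauses. A language has one of these properties if all its relations do, and it is \emph{IHS} if it is IHS$-$ or IHS$+$. It is \emph{trivial} if all its nonempty relations contain the all-0 tuple, or all contain the all-1 tuple.

An argument of a relation $R$ is \emph{free} if it takes both values in $R$. The \emph{Gaifman graph} of $R$ joins two arguments if some pair of values for them occurs in no tuple. The \emph{arrow graph} has an arc $(x,y)$, called an \emph{arrow}, if $x$ and $y$ are distinct free arguments and $R$ implies $(x\to y)$. A graph is \emph{$2K_2$-free} if, ignoring directions, no four vertices induce exactly two disjoint edges.

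One new notion is needed.

\begin{definition}
A \emph{ladder of length $r$} in a relation $R$ consists of literals $\sigma_1,\tau_1,\dots,\sigma_r,\tau_r$, where $\sigma_i=\tau_i$ is allowed, such that
\begin{itemize}
\item $R$ implies $(\sigma_i\to\tau_j)$ whenever $j\le i$, and
\item for each $0\le h\le r$, some tuple $\rho_h\in R$ makes $\sigma_i,\tau_i$ true for $i\le h$ and false for $i>h$.
\end{itemize}
The ladder is \emph{positive} if none of its literals is negated. A language has \emph{bounded (positive) ladders} if the lengths of the (positive) ladders in its relations are bounded.
\end{definition}

Consider the following conditions on $\Gamma$.
\begin{itemize}
\item[(A)] All relations are definable by assignments and negative clauses, or all are definable by assignments and positive clauses.
\item[(B)] $\Gamma$ is bijunctive and all its Gaifman graphs are $2K_2$-free. Moreover, $\Gamma$ has bounded ladders, or it is IHS and has bounded positive ladders.
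\item[(C)] $\Gamma$ is IHS, all its arrow graphs are $2K_2$-free, and it has bounded positive ladders.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be any Boolean constraint language, finite or infinite, and let constraints be given explicitly.
\begin{enumerate}
\item If $\Gamma$ is trivial or satisfies \textup{(A)} or \textup{(B)}, then \WMinSAT{\Gamma} is \FPT.
\item Otherwise, if $\Gamma$ satisfies \textup{(C)}, then \MinSAT{\Gamma} is \FPT{} and \WMinSAT{\Gamma} is \Wone-hard.
\item Otherwise, \MinSAT{\Gamma} is \Wone-hard.
\end{enumerate}
For the clausal encoding the same holds once bounded width is added to \textup{(A)} and \textup{(C)}.
\end{theorem}

A ladder is never longer than the arity, so for finite $\Gamma$ this is the theorem of~\cite{FA3}. The positive part rests on two deterministic algorithms, which work with each of the encodings.

\begin{theorem}\label{thm:bij}
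\textsc{Weighted Min SAT} for bijunctive constraints with $2K_2$-free Gaifman graphs can be solved in time $2^{\poly(k,\ell)}n^{\Oh(1)}$ in each of the following cases:
\begin{enumerate}
\item[\textup{(a)}] all constraints are IHS$-$ and none has a positive ladder longer than $\ell$;
\item[\textup{(b)}] no constraint has a ladder longer than $\ell$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:ihs}
\textsc{Min SAT} for IHS$-$ constraints with $2K_2$-free arrow graphs, width at most $w$ and no positive ladder longer than $\ell$ can be solved in time $(w+2)^{\poly(k,\ell)}n^{\Oh(1)}$.
\end{theorem}

The new hard cases come from \textsc{Chain SAT}, which is \textsc{Min SAT} for assignments and \emph{chains} $(z_1\to z_2)\wedge\dots\wedge(z_{r-1}\to z_r)$.

\begin{theorem}\label{thm:chain}
\textsc{Chain SAT} is \Wone-hard even if every chain has $\Oh(\log n)$ variables.
\end{theorem}

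The logarithmic bound is what makes Theorem~\ref{thm:main} hold for explicit encodings, whose size can be exponential in the arity. It also rules out a running time of $\ell^{f(k)}n^{\Oh(1)}$ in Theorems~\ref{thm:bij} and~\ref{thm:ihs}, unless $\FPT=\Wone$. Three examples illustrate the boundary.
\begin{itemize}
\item The language of \textsc{Chain SAT} is hard, although each of its finite sublanguages is \FPT~\cite{FA1}.
\item Let $R_q\equiv\bigwedge_{i\le q}(x_i\to y_i)\wedge\bigwedge_{i<j\le q}(\neg x_i\vee\neg x_j)$. Its Gaifman graph is a split graph, hence $2K_2$-free. It has no ladder of length $4$, since $\sigma_3$ and $\sigma_4$ would have to be two of the $x_i$. Theorem~\ref{thm:bij} therefore applies for unbounded $q$. For an application, take a digraph with a labelled root, in which each arc transforms labels by a map $[q]\to[q]$. We want to delete at most $k$ vertices, of weight at most $W$, so that all walks from the root to the same vertex deliver the same label. One copy of $R_q$ per vertex shows that this is \FPT{} in $k$ alone.
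\item Let $H_q\equiv\bigwedge_{j\le i\le q}(\neg x_i\vee\neg y_j)$. These relations have long ladders but no arrows. Together with assignments and implications they are tractable by Theorem~\ref{thm:bij}(a). Adding $(x\ne y)$ makes the problem \Wone-hard, because $H_q$ with $y_i=\neg x_i$ is a chain.
\end{itemize}

\subsection{Previous dichotomies and related work}

For finite Boolean languages, satisfiability was classified by Schaefer~\cite{Sch78}, the approximability of \MinSAT{\Gamma} by Khanna et al.~\cite{KSTW00}, and its constant-factor approximability in FPT time by Bonnet et al.~\cite{BELM16}. The closest earlier work is~\cite{FA3}. We take from it the two $2K_2$-freeness conditions, the hardness results for finite languages, and the algorithm for \textsc{Weighted Almost 2-SAT}. \textsc{Chain SAT} was introduced by Chitnis, Egri and Marx~\cite{CEM17}, and is \FPT{} in $k$ plus the chain length~\cite{FA1}. Hardness for chains of \emph{polynomial} length can be derived from the hardness of length-bounded cuts~\cite{GT11}.

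Some tractable cases of unbounded arity were known. One may delete variables from a 2-CNF formula~\cite{MR14} or, more generally, groups of 2-clauses with a common variable~\cite{FHLMP19}. Undirected relatives of our second example, with unbounded alphabets, are solved in~\cite{CPP16,IYY18}.

\subsection{Technical overview}

The proofs in~\cite{FA3} use bounded arity in three places, and each needs a replacement.

\paragraph{Small cuts.} Flow-augmentation requires a cut with few arcs, whereas one large constraint can contribute many. If ladders are bounded, each \emph{satisfied} constraint has only $d=\Oh(\ell)$ arcs that are reached from the source. Suppose that $2d+1$ disjoint paths first cross the solution in the same constraint. That constraint then precedes every other constraint on a majority of these paths, which identifies it. We combine this with a branching in the style of the \textsc{Digraph Pair Cut} algorithm~\cite{KW20}, and either find a deleted constraint or conclude that the cut is small.

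\paragraph{Recognizing the violated constraints.} After flow-augmentation, a solution is described by one position on each of a few flow paths. The set of constraints refuted by two positions is monotone in both. Once its size is guessed, it is therefore determined by \emph{either position alone}. Together with $2K_2$-freeness, this lets us check by unary conditions that different violations belong to the same constraint.

\paragraph{Iterative compression.} We cannot guess the values of all variables in the constraints of a previous solution. Instead we search for an assignment that violates only a few arcs. Bounded ladders guarantee that every failure of this search has a short refutation, on which we can branch.

\paragraph{Structure of the paper.} Section~\ref{sec:prel} collects background, and Section~\ref{sec:graph} develops the tools shared by both algorithms. Theorems~\ref{thm:bij} and~\ref{thm:ihs} are proved in Sections~\ref{sec:bij} and~\ref{sec:ihs}. Section~\ref{sec:dich} contains the hardness proofs and completes the dichotomy.

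\section{Preliminaries}\label{sec:prel}

\subsection{Cuts and directed flow-augmentation}

A \emph{network} is a digraph whose arcs are \emph{soft} (capacity $1$) or \emph{crisp} (infinite capacity). We write $\delta^+(X)$ for the set of arcs leaving $X$, and $\lambda(A,B)$ for the value of a maximum flow from $A$ to $B$. We allow $B=\emptyset$, and put $\lambda(A,B)=\infty$ if $A$ and $B$ intersect.

Suppose that $\lambda(A,B)$ is finite. Let $\cL(A,B)$ be the family of sets $X\supseteq A$, disjoint from $B$, such that $\delta^+(X)$ consists of exactly $\lambda(A,B)$ soft arcs. By submodularity it is closed under union and intersection. We write $u\Rightarrow v$ if every member containing $u$ contains $v$. This preorder is computable in polynomial time, and it contains all crisp arcs. We often use the following fact: if $A'\supseteq A$, $B'\supseteq B$, and no member of $\cL(A,B)$ contains $A'$ and avoids $B'$, then $\lambda(A',B')>\lambda(A,B)$.

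Given vertices $s$ and $t$, call a set $S$ \emph{rooted} if $s\in S$, $t\notin S$, every vertex of $S$ is reachable from $s$ inside $S$, and only soft arcs leave $S$. Then $\delta^+(S)$ is a star $st$-cut in the sense of~\cite{FA1}, and flow-augmentation reads as follows.

\begin{theorem}[{\cite[Theorem 3.2]{FA1}}]\label{thm:fa}
Given a network $G$, vertices $s,t$ and an integer $K$, one can list in time $2^{\poly(K)}n^{\Oh(1)}$ at most $(2\log n)^{\poly(K)}$ pairs $(G',\cP)$, where $G'$ is $G$ with additional crisp arcs and $\cP$ is a maximum $st$-flow in $G'$, given as a set of paths. For every rooted $S$ with $|\delta^+(S)|\le K$, some pair has the following properties. No new arc leaves $S$. Each path of $\cP$ contains exactly one arc of $\delta^+(S)$, and these arcs form a minimum $st$-cut of $G'$. If $\delta^+(S)$ is an inclusion-minimal $st$-cut of $G$, they are all of $\delta^+(S)$.
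\end{theorem}

Powers of $\log n$ are harmless, since $(\log n)^c\le 2^{c^2}n^{o(1)}$.

\subsection{Constraint satisfaction problems}

A \emph{clause of} a constraint is any non-tautological clause on its variables that it implies. A set of literals extends to a tuple of a bijunctive relation if all its subsets of size at most two do. A nonempty IHS$-$ relation is closed under coordinatewise $\wedge$, and is defined by its positive 1-clauses, its arrows and its negative clauses. Exchanging $0$ and $1$ swaps IHS$-$ with IHS$+$. It preserves the lengths of positive ladders, which are then read backwards. So it suffices to treat IHS$-$.

In each encoding, the clauses of size at most two of a bijunctive or IHS$-$ constraint can be computed in polynomial time. If an assignment violates a negative clause, we can also find a violated prime one greedily. An IHS$-$ relation with a prime negative clause of size $w$ has at least $2^w-1$ tuples, by closure under $\wedge$. Hence
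\begin{equation}\label{eq:width}
\text{explicitly given IHS$-$ constraints have width }\Oh(\log n).
\end{equation}

A constraint is made \emph{crisp}, that is, undeletable, by taking $k+1$ copies. Other constraints are \emph{soft}. We import the following results.

\begin{theorem}[{\cite[Theorem 3.1 and Section 5]{FA3}}]\label{thm:old}\leavevmode
\begin{enumerate}
\item \textsc{Weighted Min SAT} for single clauses of size at most two is solvable in time $2^{\poly(k)}n^{\Oh(1)}$.
\item Let $\Gamma$ be finite and nontrivial. Suppose that it neither satisfies \textup{(A)} nor is bijunctive with $2K_2$-free Gaifman graphs. Then \WMinSAT{\Gamma} is \Wone-hard. So is \MinSAT{\Gamma}, unless $\Gamma$ is IHS with $2K_2$-free arrow graphs.
\item If $\Gamma$ is nontrivial, then \MinSAT{\Gamma\cup\{(x=0),(x=1)\}} FPT-reduces to \MinSAT{\Gamma} by copying constraints and adding gadgets of constant size.
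\item If $\Gamma$ is bijunctive and not IHS, then a gadget of constant size over $\Gamma$ expresses a crisp constraint $(x\ne y)$.
\end{enumerate}
\end{theorem}

In the first item, self-reduction also yields an assignment.

A \emph{solution} is a deletion set within the budgets. Unsatisfiable constraints are always deleted at once and charged to the budgets. The case $k=0$ is a satisfiability test, so we assume $k,\ell\ge1$. Each of our algorithms either finds a solution or computes a \emph{hitting list}, which is a set $Y$ of constraints that meets every solution. In the latter case we try deleting each member of $Y$, reduce the budgets and recurse. The recursion has depth at most $k$, so it suffices to bound the time for one step and the size of $Y$.

\subsection{$2K_2$-freeness}

\begin{lemma}\label{lem:link}
Let $C$ be bijunctive with a $2K_2$-free Gaifman graph. If one assignment violates two 2-clauses $c,c'$ of $C$, then $C$ implies $(\sigma\vee\sigma')$ for some literals $\sigma\in c$ and $\sigma'\in c'$.
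\end{lemma}
\begin{proof}
If $c$ and $c'$ share a variable, they share a literal, and $c'$ itself works. Otherwise they give two disjoint edges of the Gaifman graph. So $C$ has a 2-clause on one variable of $c$ and one of $c'$. Wherever its sign differs from the sign in $c$ or $c'$, resolve it with that clause.
\end{proof}

\begin{lemma}\label{lem:units}
Let $C$ be bijunctive with a $2K_2$-free Gaifman graph, and let $C'$ be a satisfiable conjunction of $C$ with a set $L$ of literals on its variables. Then the Gaifman graph of $C'$ is $2K_2$-free, and every ladder in $C'$ is a ladder in $C$.
\end{lemma}
\begin{proof}
A literal on a free variable of $C'$ is consistent with $C\wedge L$. As consistency is decided by pairs, $C$ and $C'$ have the same 2-clauses on the free variables of $C'$. The other variables occur in no ladder of $C'$, and are adjacent to all other vertices of its Gaifman graph.
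\end{proof}

\section{The graph problem}\label{sec:graph}

In this section all constraints are satisfiable and IHS$-$, and have no positive ladder longer than $\ell$. Each has a $2K_2$-free arrow graph or is bijunctive with a $2K_2$-free Gaifman graph. We put
\[ d=2\ell+1,\qquad K=2d^2k^2. \]

\subsection{Graph representation}

The \emph{effect} $E_C(x)$ of a free variable $x$ of a constraint $C$ is the set of variables reachable from $x$ by a nonempty walk in the arrow graph. We omit $C$ when it is clear.

\begin{lemma}\label{lem:nested}
Two free variables of $C$ have nested effects if they are true in a common tuple, or if the arrow graph is $2K_2$-free. The true free variables of one tuple have at most $2\ell$ distinct nonempty effects.
\end{lemma}
\begin{proof}
Suppose that $y\in E(x)\setminus E(x')$ and $y'\in E(x')\setminus E(x)$. If $y=x$, replace $y$ by another variable on a cycle through $x$, and do likewise for $y'$. Then the four variables are distinct, and $(x,y)$ and $(x',y')$ are arrows. An arrow between $\{x,y\}$ and $\{x',y'\}$ would put $y'$ into $E(x)$ or $y$ into $E(x')$. So the arrow graph has an induced $2K_2$. If $x$ and $x'$ are true in a common tuple, then all four variables are true in it, and all four are false in the least tuple. Every Gaifman edge among them is then an arrow, so the Gaifman graph has an induced $2K_2$ too. This proves the first statement.

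Now let $x_1,\dots,x_h$ be true in one tuple, with $\emptyset\ne E(x_1)\subsetneq\dots\subsetneq E(x_h)$. Choose $y_i\in E(x_i)$ outside all earlier effects. Join two indices $i<j$ if $y_j=x_i$. Each index has at most one smaller neighbour, so this graph is a forest and has an independent set $J$ with $|J|\ge h/2$. For $i\in J$, consider the least tuple in which all $x_{i'}$ with $i'\in J$, $i'\le i$ are true. Its true free variables are these and the members of $E(x_i)$. For $j\in J$ with $j>i$ it makes $y_j$ false, and hence also $x_j$. Taking the least tuple of $C$ as $\rho_0$, we see that the pairs $x_i,y_i$ with $i\in J$ form a positive ladder. Thus $h\le2\ell$.
\end{proof}

The network $G$ of a formula $\F$ has a source $s$ and one vertex for each variable. Let $E_C(s)$ be the set of variables that $C$ forces to $1$. For each constraint $C$ and each distinct nonempty set $E=E_C(x)$, where $x$ is $s$ or a free variable, we add two vertices and a soft arc $(u_{C,E},v_{C,E})$. We call this arc a \emph{port} of $C$, and the port of $x$ in $C$. The port of $s$ is the \emph{root port}. The crisp arcs are
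\[
(x,u_{C,E})\ \text{ if }E_C(x)=E,\qquad (v_{C,E},y)\ \text{ if }y\in E,\qquad (v_{C,E},v_{C,E'})\ \text{ if }E'\subsetneq E.
\]

\begin{definition}
A \emph{sparse cut} is a pair $(S,Z)$ of a vertex set $S\ni s$ and a set $Z$ of at most $k$ constraints such that
\begin{itemize}
\item no crisp arc leaves $S$,
\item a port with its tail in $S$ leaves $S$ if and only if its constraint is in $Z$, and
\item every constraint outside $Z$ has at most $d$ ports with their tail in $S$.
\end{itemize}
\end{definition}

Let $|Z|\le k$ and let $\alpha$ satisfy $\F-Z$. Let $S_\alpha$ be the set reachable from $s$ and the true variables without using ports of $Z$. Its variables are exactly the true ones, and it contains no head of a port of $Z$. By Lemma~\ref{lem:nested}, $(S_\alpha,Z)$ is a sparse cut. If $\alpha$ is the least assignment satisfying $\F-Z$, we write $S(Z)$ for $S_\alpha$. All of $S(Z)$ is reachable from $s$ inside $S(Z)$.

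\subsection{Reducing to a small cut}

A pair $(A,B)$ \emph{fits} $S$ if $A\subseteq S$ and $B\cap S=\emptyset$. The next lemma remains valid if crisp arcs are added to $G$.

\begin{lemma}\label{lem:majority}
If $2dk<\lambda(A,B)<\infty$, then in time $2^{\Oh(dk)}n^{\Oh(1)}$ one can compute a set of at most $2^{2dk+1}$ constraints that meets $Z$ for every sparse cut $(S,Z)$ such that $(A,B)$ fits $S$.
\end{lemma}
\begin{proof}
Take $2dk+1$ paths from $A$ to $B$ that share no port. For a set $I$ of $2d+1$ of them, call a constraint $C$ a \emph{winner} if every path in $I$ has a port of $C$ and, for each $C'\ne C$, at most $d$ paths in $I$ meet a port of $C'$ before their first port of $C$. Of two constraints that occur on all paths in $I$, one comes first at least $d+1$ times. So $I$ has at most one winner. We output all winners.

Each path leaves $S$ for the first time through a port of $Z$. Hence $2d+1$ of the paths do so through ports of the same $C\in Z$. Every earlier port on these paths lies inside $S$, so it belongs to a constraint outside $Z$. Such a constraint has at most $d$ ports inside $S$. Therefore $C$ is a winner.
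\end{proof}

We use this lemma in two searches with the same skeleton, which we call a \emph{pair search}. Its nodes are pairs $(A,B)$, its root is $(\{s\},\emptyset)$, and it collects constraints in a set $Y$. A node with $\lambda(A,B)=\infty$ is discarded. A node with $2dk<\lambda(A,B)<\infty$ is a leaf, and adds the output of Lemma~\ref{lem:majority} to $Y$. The other nodes are \emph{active}. Their children will have a strictly larger flow value, so the depth is at most $2dk+1$. If $(S,Z)$ is a sparse cut and $Z$ avoids the final set $Y$, then every node that fits $S$ is active.

\begin{lemma}\label{lem:thin}
In time $2^{\poly(k,\ell)}n^{\Oh(1)}$ one can compute a set $Y$ of $2^{\poly(k,\ell)}$ constraints such that every solution $Z$ disjoint from $Y$ satisfies $|\delta^+(S(Z))|\le K$.
\end{lemma}
\begin{proof}
We run a pair search. At an active node, let $X_v$ be the least member of $\cL(A,B)$ containing $v$, if there is one. Call $v$ \emph{good} if $X_v$ exists and no constraint has more than $d$ ports with their tail in $X_v$. Otherwise $v$ is \emph{bad}.

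We \emph{branch on} a bad vertex $v$ as follows. If $X_v$ does not exist, create the child $(A+v,B)$. Otherwise choose a constraint $C$ and $d+1$ of its ports with tails $u_0,\dots,u_d\in X_v$. Add $C$ to $Y$ and create the children $(A+v,B+u_i)$. In both cases the flow value increases.

If $s$ is bad, we branch on $s$. Otherwise let $X\in\cL(A,B)$ be the union of the sets $X_v$ over all good $v$. It consists of exactly the good vertices. We branch on each of the at most $2dk$ heads of $\delta^+(X)$. The bounds on the time and on $|Y|$ follow.

Let $Z$ be a solution disjoint from $Y$, let $S=S(Z)$, and take a deepest node that fits $S$. It is active. If we branched there on a vertex of $S$, then a child would fit $S$, because $C\notin Z$ implies that some $u_i$ is outside $S$. So $s$ is good, and no head of $\delta^+(X)$ is in $S$.

Let $X'\subseteq X$ be the union of $X_s$ and the sets $X_u$ for the tails $u$ of $\delta^+(X)$. Then $X'\in\cL(A,B)$ and $\delta^+(X)\subseteq\delta^+(X')$, so these two cuts are equal. Since $S$ is reachable from $s$ inside $S$, we get $S\subseteq X'$. As $X_s$ is contained in every $X_u$, the set $X'$ is a union of at most $2dk$ sets $X_u$ with $u$ good. So each constraint has at most $2d^2k$ ports with their tail in $S$. Only ports of $Z$ leave $S$, which gives the bound.
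\end{proof}

\subsection{Organizing the mincuts}\label{ss:cells}

Let $G'$ be a network that contains $G$ and a sink $t$. Let $P_1,\dots,P_\lambda$ be a maximum $st$-flow with $1\le\lambda<\infty$, and let $\Rightarrow$ refer to $\cL=\cL(\{s\},\{t\})$. For a soft arc $e=(u,v)$ on a flow path, put
\[ \In(e)=\{x: u\Rightarrow x\},\qquad \Out(e)=\{x: x\Rightarrow v\}. \]
Each member of $\cL$ meets each flow path in a prefix. So, as $e$ moves along a path, $\In(e)$ grows and $\Out(e)$ shrinks.

A \emph{vector} $p=(e_1,\dots,e_\lambda)$ selects a soft arc $e_i$ on each $P_i$. It is \emph{valid} if these arcs form a minimum $st$-cut. This holds exactly when there are no $i,j$ with $\mathrm{tail}(e_i)\Rightarrow\mathrm{head}(e_j)$. Indeed, in that case $X(p)=\bigcup_i\In(e_i)$ is a member of $\cL$ that all $e_i$ leave. It is the least such member, and it avoids every $\Out(e_j)$. Let $\alpha_p$ be the assignment whose true variables are those in $X(p)$.

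A \emph{test} consists of indices $i,j\in[\lambda]$, possibly equal, and a function that maps each pair of soft arcs on $P_i$ and $P_j$ to a set of constraints. The function must be monotone under inclusion, increasing or decreasing, in each argument. Its \emph{value} at $p$ is the image of $(e_i,e_j)$. Given a family of tests, let $N(p)$ be the union of their values at $p$. For $C\in N(p)$, let $\Delta_C(p)$ be the graph formed by the edges and loops $ij$ of those tests whose value contains $C$. We call $p$ \emph{connected} if all these graphs are connected.

We describe sets of vectors by \emph{threshold variables} $z_{i,a}$, meaning that $e_i$ is the $a$-th soft arc of $P_i$ or a later one. If $P_i$ has $n_i$ soft arcs, these variables obey $z_{i,1}=1$, $z_{i,n_i+1}=0$ and $(z_{i,a+1}\to z_{i,a})$.

\begin{lemma}\label{lem:cells}
Given at most $2\lambda^2$ tests, one can compute $2^{\poly(k,\lambda)}$ sets of valid vectors, called \emph{cells}, each in polynomial time, with the following properties.
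\begin{enumerate}
\item Each cell comes with functions $\nu_1,\dots,\nu_m$, $m\le k$, each depending on one coordinate only, such that $N(p)=\{\nu_1(p),\dots,\nu_m(p)\}$ throughout the cell.
\item Every valid connected $p$ with $|N(p)|\le k$ lies in a cell for which the $\nu_h(p)$ are distinct.
\item Each cell is given by a 2-CNF formula in the threshold variables. If all tests increase in the first argument and decrease in the second, this formula consists of implications and assignments.
\end{enumerate}
\end{lemma}
\begin{proof}
For each test guess a size $r\le k$, and require its value to have exactly this size. For fixed $e_i$ the possible values of the test are nested, so at most one of them has size $r$. The value is thus a function of $e_i$ alone, and likewise of $e_j$ alone. Fix an order on the constraints. Give the test $r$ \emph{slots}, and let the \emph{name} of its $h$-th slot be the $h$-th member of its value.

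Next guess a partition of all slots into at most $k$ classes, such that the tests of each class form a connected graph on their indices. Whenever two slots of a class come from tests with a common index $i$, require their names to be equal. This is a condition on $e_i$ alone. The cell of these guesses consists of the valid vectors that meet all requirements. By connectivity, all slots of a class have the same name. This name is the function $\nu_h$ of the class, which proves the first property. For the second, guess the sizes attained at $p$ and group the slots by their names at $p$.

Forbidding the $a$-th arc of $P_i$ is the implication $(z_{i,a}\to z_{i,a+1})$. Validity forbids events of the form ``$e_i\ge e$ and $e_j\le e'$'', which again gives implications. If a test has too large a value at $(e,e')$, we forbid the quadrant with this corner in which the values can only be larger. We treat too small values symmetrically. Each quadrant is excluded by one 2-clause, and this clause is an implication if the two directions of monotonicity are opposite.
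\end{proof}

Both algorithms use, for all $i,j\in[\lambda]$, the \emph{port test}
\[ (e_i,e_j)\mapsto\{C:\text{some port of $C$ has its tail in $\In(e_i)$ and its head in $\Out(e_j)$}\}. \]
It increases in the first argument and decreases in the second. For a valid vector $p$ we have the following.
\begin{itemize}
\item[(P1)] If $\alpha_p$ violates an arrow or a positive 1-clause of $C$, then the corresponding port leaves $X(p)$. So it is some $e_h$, and $C\in N(p)$.
\item[(P2)] If a port test gives an edge $ij$ of $\Delta_C(p)$, then the port that witnesses this is some $e_h$, and $hj$ is an edge too.
\item[(P3)] If $e_j$ is the root port of $C$, then $j$ is adjacent in $\Delta_C(p)$ to all of $[\lambda]$.
\end{itemize}

\section{Bijunctive positive case}\label{sec:bij}

\subsection{Solving an IHS$-$ instance}

\begin{proof}[Proof of Theorem~\ref{thm:bij}(a)]
Compute the set $Y$ of Lemma~\ref{lem:thin}. We show how to find a solution if some solution $Z$ satisfies $|\delta^+(S(Z))|\le K$. If nothing is found, then $Y$ is a hitting list.

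\paragraph{Reducing to a mincut instance.}
Call $Q\subseteq\delta^+(S(Z))$ \emph{safe} if no negative clause of a constraint outside $Z$ has all its variables reachable from $s$ in $G-Q$. The full set is safe. Fix a minimal safe set $Q$, let $S$ be the set reachable from $s$ in $G-Q$, and let $\alpha$ make exactly the variables in $S$ true. Then $\alpha$ satisfies $\F-Z$. By minimality, $Q=\delta^+(S)$, and the effect of each port in $Q$ contains a false variable. For $e\in Q$, let $C_e\notin Z$ be a constraint showing that $Q-e$ is not safe.

We guess a set $\cK\subseteq\F$ that contains all $C_e$ and avoids $Z$. With universal sets~\cite{NSS95}, $2^{\Oh(k+K)}\log n$ guesses suffice. Build a network $\widehat G$ from $G$ and a reversed copy of $G$, whose vertices and arcs we mark by bars, and put $t=\bar s$. For every clause $(\neg x\vee\neg y)$ of a constraint in $\cK$, where $x=y$ is allowed, add crisp arcs $(x,\bar y)$ and $(y,\bar x)$. Also add a soft arc $(s,t)$, so that the flow is nonzero.

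Let $\widehat S$ be the set reachable from $s$ without using $Q$, $\bar Q$ or $(s,t)$. Then $\widehat S\cap V(G)=S$. Since $Q$ is safe, $t\notin\widehat S$. So $\widehat S$ is rooted and $|\delta^+(\widehat S)|\le2K+1$.

This cut is inclusion-minimal. To see it, let $e=(u,v)\in Q$, so that $\bar e=(\bar v,\bar u)$. If $\bar v\in\widehat S$, mirror the paths from $s$ to $\bar v$ and to $u$. This gives paths from $v$ and from $\bar u$ to $t$ that avoid the cut, so both $e$ and $\bar e$ are needed. If $\bar v\notin\widehat S$, then $\bar e$ is not in the cut, and the clause of $C_e$ gives an $st$-path that meets the cut only in $e$.

Apply Theorem~\ref{thm:fa} to $\widehat G$ and $2K+1$, and try all pairs with flow value at most $2K+1$. For one of them, $\delta^+(\widehat S)$ is a valid vector $p^*=(e_1,\dots,e_\lambda)$ with $X(p^*)=\widehat S$. In particular, $\alpha_{p^*}=\alpha$.

\paragraph{The tests.}
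Besides the port tests we use, for all $i,j$, the \emph{clause test}
\[ (e_i,e_j)\mapsto\{C:\text{some negative clause of $C$ has all its variables in }\In(e_i)\cup\In(e_j)\}. \]
By (P1), for every valid $p$ the set $N(p)$ contains all constraints violated by $\alpha_p$. So it is a deletion set.

\begin{claim}
The vector $p^*$ is connected, and $N(p^*)\subseteq Z$.
\end{claim}
\begin{proofofclaim}
The inclusion holds because the ports in $Q$ belong to $Z$ and $Q$ is safe. Fix $C\in N(p^*)$ and let $\Delta=\Delta_C(p^*)$. For a true variable $x$, the set $I(x)=\{i:x\in\In(e_i)\}$ is nonempty.

If the root port of $C$ is in $Q$, then $\Delta$ is connected by (P3). If $C$ forces a true variable $x$ to $0$, then each $i\in I(x)$ is adjacent to all of $[\lambda]$. Assume that neither happens. Then $\alpha$ violates no 1-clause of $C$. Each 2-clause of $C$ that it violates is an arrow or a negative clause on free variables. We call these clauses \emph{broken}.

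Every broken clause $c$ has a component $\kappa(c)$ of $\Delta$ that contains $I(x)$ for each true variable $x$ of $c$. Indeed, if $c=(\neg x\vee\neg y)$, then all pairs in $I(x)\times I(y)$ are edges. If $c=(x\to y)$, then the port of $x$ is some $e_j$, and $j$ is adjacent to all of $I(x)$.

Every edge $ij$ of $\Delta$ lies in such a component. If it comes from a clause test, then a broken negative clause has a variable $x$ with $i\in I(x)$ or $j\in I(x)$. Otherwise, by (P2), $j$ is adjacent to some $h$ such that $e_h$ is a port of $C$. This is the port of a true variable, and its effect contains a false variable. So $h$ lies in the component of a broken arrow.

It remains to show that all $\kappa(c)$ coincide. By Lemma~\ref{lem:link}, for any two broken clauses some broken clause shares a literal with each. So let $c\ne c'$ share a literal. If it is $\neg x$, then both components contain $I(x)$. Otherwise $c=(x\to y)$ and $c'=(x'\to y)$. If $C$ implies $(\neg x\vee\neg x')$, this clause is broken, and the previous case applies twice. If not, Lemma~\ref{lem:nested} gives, say, $E(x')\subseteq E(x)$. Let $e_j$ be the port of $x'$. By the crisp arcs between the heads of ports, $v_{C,E(x)}\in\Out(e_j)$. So $j$ is adjacent to all of $I(x)$, and $\kappa(c)=\kappa(c')$.
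\end{proofofclaim}

\paragraph{Solving a cell.}
In each cell of Lemma~\ref{lem:cells} we look for a vector $p$ such that the weights of the $\nu_h(p)$ sum to at most $W$. For any such vector, $N(p)$ is a solution. By the claim, $p^*$ is such a vector in one of the cells.

Make the 2-CNF formula of the cell crisp, and add soft clauses $(z_{i,a}\to z_{i,a+1})$. Each vector violates exactly $\lambda$ of them, one at each selected position. Assign every $\nu_h$ to the coordinate on which it depends. Give the clause for $(i,a)$ weight $1$ plus the weights of the constraints named at position $a$ by the functions assigned to $i$. Theorem~\ref{thm:old}(1), with budgets $\lambda$ and $W+\lambda$, now finds the required vector. Since $\lambda\le2K+1$, the running time is as claimed.
\end{proof}

\subsection{Reducing to an IHS$-$ instance}

\begin{proof}[Proof of Theorem~\ref{thm:bij}(b)]
By iterative compression~\cite{RSV04} we may assume that a deletion set $D$ with $|D|\le k+1$ is known. Its remaining members still form a deletion set when we recurse on a hitting list. Our assumptions are invariant under negating variables, so we may assume that the all-0 assignment satisfies $\F-D$. Then $\F-D$ is IHS$-$.

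Let $G$ be the network of $\F-D$, on all variables of $\F$, with an extra crisp arc for each implication of a constraint in $D$. If $Z$ is a solution disjoint from $D$ and $\alpha$ satisfies $\F-Z$, then $(S_\alpha,Z)$ is still a sparse cut.

We run a pair search, starting with $Y=D$. At an active node $(A,B)$, let $\Psi$ be the 2-CNF formula on the variables of $\F$ that consists of
\begin{itemize}
\item the \emph{cut clauses}: $(x\to y)$ if $x\Rightarrow y$, $(x)$ if $x$ lies in every member of $\cL(A,B)$, and $(\neg x)$ if it lies in none;
\item all positive and all negative clauses of size at most two of the constraints of $\F$.
\end{itemize}
The positive clauses of the second kind all come from $D$.

\begin{claim}\label{cl:short}
If $\Psi$ is unsatisfiable, then an unsatisfiable subformula with $\Oh(|D|\ell+1)$ clauses can be found in polynomial time.
\end{claim}
\begin{proofofclaim}
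For some variable $x$, the implication graph of $\Psi$ has paths from $x$ to $\neg x$ and back. So it suffices to take a shortest path $P$ from a literal $\sigma$ to $\neg\sigma$, and to find $\Oh(|D|\ell+1)$ clauses that imply $\neg\sigma$.

As $\Rightarrow$ is transitive, no two consecutive arcs of $P$ preserve the sign. Hence one of any four consecutive arcs leads from a negative to a positive literal. A \emph{window} is a subpath with $q=4(|D|\ell+1)$ arcs. We show that the clauses of a window, together with at most one more clause of $\Psi$, force its last literal to be true or force its first literal to be false.

This is clear if the window has an arc $\neg x\to x$. Otherwise it has arcs $\neg x_i\to y_i$ for $i=1,\dots,\ell+1$, in this order, that come from one constraint $C\in D$. If $C$ implies $(y_i\vee y_j)$ for some $i\le j$, this clause forces the last literal to be true. If $C$ implies $(x_i\vee x_j)$ for some $i\le j$, this clause forces the first literal to be false.

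Suppose that neither happens. For $i<j$, the constraint $C$ does not imply $(x_i\vee y_j)$, since $P$ is shortest. By Lemma~\ref{lem:link} it therefore implies $(x_j\vee y_i)$. For each $h$, the literals $\neg x_i$ with $i\le h$ and $\neg y_i$ with $i>h$ are pairwise consistent with $C$, so they extend to a tuple. Thus $\sigma_i=\neg x_i$ and $\tau_i=y_i$ form a ladder of length $\ell+1$, a contradiction.

Split $P$ into consecutive windows and a remainder of fewer than $q$ arcs. Consider the earliest window that forces its first literal to be false. If it is the initial window, it implies $\neg\sigma$. Otherwise it contradicts the preceding window. If there is no such window, then the last window, if any, and the remainder imply $\neg\sigma$. In each case we use at most $2q+2$ clauses.
\end{proofofclaim}

\paragraph{If $\Psi$ is unsatisfiable.}
Go through the clauses given by Claim~\ref{cl:short}. For a clause of a constraint, add that constraint to $Y$. For cut clauses $(x\to y)$, $(x)$ and $(\neg x)$, create the children $(A+x,B+y)$, $(A,B+x)$ and $(A+x,B)$, respectively. They have a larger flow value. Every assignment violates one of the clauses. So if $\alpha$ satisfies $\F-Z$, the solution $Z$ avoids $Y$, and the node fits $S_\alpha$, then some child fits $S_\alpha$.

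\paragraph{If $\Psi$ has a satisfying assignment $\gamma$.}
The node is a leaf. By the cut clauses, there is a least member $X$ of $\cL(A,B)$ containing the true variables of $\gamma$, and it contains no other variable. So every prime clause violated by $\gamma$ is an arrow of a constraint outside $D$, and its port is in $\delta^+(X)$. There are at most $2dk$ ports in $\delta^+(X)$, and we add their constraints to $Y$.

For each such port $(u_{C,E},v_{C,E})$, choose either the literals $\neg x$ for all variables $x$ with $E_C(x)=E$, or the literals $y$ for all $y\in E$. Let $L$ be the set of chosen literals; there are at most $2^{2dk}$ possibilities. Obtain $\F_L$ by conjoining each constraint with the literals of $L$ on its variables. Every solution of $\F_L$ is a solution of $\F$. Conversely, if a solution $Z$ avoids $Y$ and $\alpha$ satisfies $\F-Z$, then $\alpha$ satisfies one of the sets $L$, and $Z$ is a solution of that $\F_L$.

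Each prime clause violated by $\gamma$ contains a literal of $L$. So each constraint of $\F_L$ is defined by assignments and by 2-clauses that $\gamma$ satisfies. After negating the true variables of $\gamma$, it is IHS$-$. By Lemma~\ref{lem:units}, part (a) solves $\F_L$. If it finds a solution, we return it.

\medskip
If some solution $Z$ avoids the final set $Y$, then a deepest node that fits $S_\alpha$ is active and has a satisfiable $\Psi$, so we find a solution. Otherwise $Y$ is a hitting list. The search tree and $Y$ have size $2^{\poly(k,\ell)}$.
\end{proof}

\section{IHS positive case}\label{sec:ihs}

The closest cut and the final branching below follow the \textsc{Clause Cut} algorithm of~\cite{FA3}. Lemmas~\ref{lem:thin} and~\ref{lem:cells} replace the steps of that algorithm that depend on the arity.

\begin{proof}[Proof of Theorem~\ref{thm:ihs}]
Start with the set $Y$ of Lemma~\ref{lem:thin}. Add a sink $t$ and a soft arc $(s,t)$ to $G$. We build a search tree with root $G$, whose nodes are networks obtained from $G$ by adding crisp arcs.

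At a node $H$, apply Theorem~\ref{thm:fa} with parameter $K+1$. For each pair $(G',\cP)$ with flow value at most $K+1$, compute the cells for the port tests. They are described by implications and assignments, so each nonempty cell has a least vector $p^0$, which we compute. If $\alpha_{p^0}$ violates no negative clause of any constraint, then $N(p^0)$ is a solution by (P1), and we stop.

Otherwise choose a violated prime negative clause and add its constraint to $Y$. For each of its at most $w$ variables $x$, create a child from $G'$ by adding the crisp arc $(x,t)$ and crisp arcs from $s$ to the tails of $p^0$. Every member of $\cL$ that contains these tails contains $x$, so the flow value increases. Hence the depth is at most $K+2$, and the tree has $((w+2)\log n)^{\poly(k,\ell)}$ nodes. The same bound holds for $|Y|$.

Suppose that no solution is found, but some solution $Z$ avoids the final set $Y$. The set $S=S(Z)$ is rooted, and $|\delta^+(S)|\le K+1$. Take a deepest node in which no crisp arc leaves $S$, and the pair $(G',\cP)$ that Theorem~\ref{thm:fa} provides for $S$. The arcs of $\delta^+(S)$ on the flow paths form a valid vector $p^*=(e_1,\dots,e_\lambda)$. By (P2), $N(p^*)\subseteq Z$.

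This vector is connected. Let $C\in N(p^*)$. If its root port is in $p^*$, use (P3). Otherwise any two ports $e_h,e_{h'}$ of $C$ have nested effects by Lemma~\ref{lem:nested}. The crisp arc between their heads makes $hh'$ an edge of $\Delta_C(p^*)$. By (P2), all other edges are connected to these indices.

So $p^*$ lies in a cell, whose least vector $p^0$ is nowhere later than $p^*$. Each flow path stays in $S$ until its arc of $p^*$, so the tails of $p^0$ lie in $S$. The clause chosen for $p^0$ belongs to a constraint outside $Z$, so one of its variables $x$ is outside $S$. In the child for $x$ no crisp arc leaves $S$, a contradiction. Hence $Y$ is a hitting list.
\end{proof}

\section{Min SAT($\Gamma$) dichotomy}\label{sec:dich}

\subsection{Hard cases}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
We first build a gadget that selects an even number from $\{0,\dots,m-1\}$, where $m=2^h\ge4$, at the cost of two violated chains.

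Consider the complete binary tree of dyadic intervals $u\subseteq\{0,\dots,m-1\}$. We identify the leaves with numbers, and write $u_0$ and $u_1$ for the lower and upper half of an inner node $u$. Each node has variables $f_u$ and $g_u$. Crisp assignments set $f_u=1$ and $g_u=0$ at the root, and $f_i=0$ and $g_i=1$ at each odd leaf $i$.

For each inner node $u$ and each $i\in u$ there are two \emph{links} $a_{i,u}$ and $b_{i,u}$. A link consists of two new variables, its entry and its exit. A \emph{route} from $x$ to $y$ through a sequence of links consists of crisp implications from $x$ to the first entry, from each exit to the next entry, and from the last exit to $y$. Each inner node $u$ has two $f$-routes and two $g$-routes:
\begin{center}
\begin{tabular}{lll}
from $f_u$ to $f_{u_1}$ & through $a_{i,u}$, $i\in u_0$, & by increasing $i$;\\
from $f_u$ to $f_{u_0}$ & through $b_{i,u}$, $i\in u_1$, & by decreasing $i$;\\
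from $g_{u_0}$ to $g_u$ & through $a_{i,u}$, $i\in u_1$, & by increasing $i$;\\
from $g_{u_1}$ to $g_u$ & through $b_{i,u}$, $i\in u_0$, & by decreasing $i$.
\end{tabular}
\end{center}
For each leaf $i$, a chain $A_i$ runs through the entry and then the exit of every link $a_{i,u}$. It first visits the links on $f$-routes by increasing $|u|$, and then those on $g$-routes by decreasing $|u|$. The chain $B_i$ is defined in the same way from the links $b_{i,u}$. These chains have $2h$ variables. They are soft for even $i$ and crisp for odd $i$.

\begin{claim}
Every assignment satisfying the crisp constraints violates at least two chains. If it violates exactly two, then $f_j=1$ and $g_j=0$ for some even $j$. For each even $j$ there is such an assignment in which $f_i=0$ and $g_i=1$ for all leaves $i\ne j$.
\end{claim}
\begin{proofofclaim}
The $f$-routes from the root to a leaf $l$ use only links of $A_i$ with $i<l$ and of $B_j$ with $j>l$. The $g$-routes from $l$ to the root use only links of $A_i$ with $i>l$ and of $B_j$ with $j<l$. The odd leaf $l=m-1$ thus shows that some $A_i$ and some $B_j$ are violated. Suppose that no other chain is. Then $f_l=1$ whenever $j\le l\le i$, and $g_l=0$ whenever $i\le l\le j$. Hence no odd number lies between the even numbers $i$ and $j$. So $i=j$, $f_j=1$ and $g_j=0$.

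Conversely, fix an even $j$. If $j\notin u$, set $f_u$ and the links on the $f$-routes of $u$ to $0$, and set $g_u$ and the links on its $g$-routes to $1$. If $j\in u$, set $f_u=1$ and $g_u=0$. For $i\in u$ with $i<j$, set both variables of $a_{i,u}$ to $1$ and both variables of $b_{i,u}$ to $0$. For $i>j$ do the opposite. The links $a_{j,u}$ and $b_{j,u}$ get entry $1$ and exit $0$.

Each route is now constant, or drops from $1$ to $0$ inside a link of index $j$. So all routes are satisfied. Along a chain of index $i\ne j$, the links with $j\in u$ are consecutive and have a common value. The links before them are $0$, and those after them are $1$. So only $A_j$ and $B_j$ are violated.
\end{proofofclaim}

We reduce from \textsc{Multicolored Clique} with $\kappa\ge2$ colours, which is \Wone-hard~\cite{book}. Pad each colour class with isolated vertices to size $m/2$, and index its vertices by the even numbers below $m$. Take one gadget per colour. Whenever vertex $j$ of one colour is not adjacent to vertex $j'$ of another, add a crisp implication from $f_j$ in the first gadget to $g_{j'}$ in the second. By the claim, there is a solution with $k=2\kappa$ exactly when there is a multicolored clique.
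\end{proof}

Next we extract chains from ladders. A relation with a long ladder may have a huge arity, and $\Gamma$ need not be computable. We therefore show that $\Gamma$ contains a uniform family of small relations.

\begin{lemma}\label{lem:extract}
Suppose that \textup{(i)} $\Gamma$ is IHS$-$ with unbounded positive ladders, or \textup{(ii)} $\Gamma$ is bijunctive with unbounded ladders. There is an algorithm that, given $r\ge3$, outputs in time $\poly(r)$ a 2-CNF definition $\Phi_r$ of a relation in $\Gamma$ with the following properties. Its variables are among $c_0,c_1,z_1,z_1',\dots,z_r,z_r'$, and in case \textup{(i)} no $z_i'$ occurs. Substituting $c_0=0$, $c_1=1$ and $z_i'=\neg z_i$ makes it equivalent to the chain $z_r\to\dots\to z_1$.
\end{lemma}
\begin{proof}
Let $R\in\Gamma$ have a ladder of length $M$, positive in case (i), with tuples $\rho_0,\dots,\rho_M$. We may assume that every argument changes its value at most once along this sequence. In case (i), replace $\rho_h$ by $\rho_h\wedge\dots\wedge\rho_M$; all changes are then from $0$ to $1$. In case (ii), for $h=1,2,\dots$ in turn, replace $\rho_h$ by the coordinatewise majority of $\rho_{h-1}$, $\rho_h$ and $\rho_M$. Both operations stay within $R$ and keep the values of the ladder literals.

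For $H=\{h_0<\dots<h_r\}\subseteq[M-1]$, define $R_H\in\Gamma$ by identifying arguments as follows. Those that are constantly $0$ or constantly $1$ from $\rho_{h_0}$ to $\rho_{h_r}$ become $c_0$ or $c_1$. Those that rise between $\rho_{h_{i-1}}$ and $\rho_{h_i}$ become $z_i$, and those that fall there become $z_i'$. After the substitution, $\sigma_{h_i}$ and $\tau_{h_i}$ both equal $z_i$. So $R_H$ implies the chain, and the $\rho_{h_i}$ supply all $r+1$ tuples of the chain. It remains to describe $R_H$ uniformly.

In case (i), $\sigma_M$ becomes $c_0$ and $\tau_1$ becomes $c_1$. Thus $R_H$ is the chain $c_0\to z_r\to\dots\to z_1\to c_1$, possibly with the clauses $(\neg c_0)$ and $(c_1)$. Which of the four forms occurs depends only on which constant tuples lie in $R$. One form occurs for arbitrarily large $M$, and we output it.

In case (ii), let $\Phi_H$ be the image, under the identification, of all clauses of $R$ of size at most two. Colour each four-element set $H$ by $\Phi_H$ together with the set of arguments of $R_H$. There are finitely many colours. By Ramsey's theorem, one fixed colour has arbitrarily large monochromatic sets as $R$ varies. Let $H$ be such a set of size $r+1$. The arguments that become $z_i$ or $z_i'$ are determined by $h_{i-1},h_i$, and those that become $c_0$ or $c_1$ by $h_0,h_r$. So any two of these classes are also classes for a suitable four-element subset of $H$. Whether they are empty, and which clauses they carry, can be read off the colour. Hence the colour and $r$ determine $\Phi_H$ in polynomial time.
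\end{proof}

\begin{lemma}\label{lem:hardladder}
Let $\Gamma$ be nontrivial. If $\Gamma$ is IHS with unbounded positive ladders, or if it is bijunctive, not IHS and has unbounded ladders, then \MinSAT{\Gamma} is \Wone-hard in each encoding.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:old}(3) we may use assignments. Take an instance from Theorem~\ref{thm:chain}. Append new variables to its chains, including the single implications, so that all have the same length $r=\Oh(\log n)$. Replace each chain by $\Phi_r$, with crisp constraints $(c_0=0)$ and $(c_1=1)$. Where needed, add crisp constraints $(z_i'\ne z_i)$ by Theorem~\ref{thm:old}(4). As $\Phi_r$ has at most $2r+2$ variables, each encoding of it can be written in polynomial time.
\end{proof}

The clausal encoding has one more hard case.

\begin{lemma}\label{lem:wide}
If $\Gamma$ is nontrivial and IHS with unbounded width, then \MinSAT{\Gamma} is $\mathsf{W[2]}$-hard in the clausal encoding.
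\end{lemma}
\begin{proof}
Assume that $\Gamma$ is IHS$-$, and fix $r\ge2$. Take $R\in\Gamma$ with a prime clause $(\neg y_1\vee\dots\vee\neg y_M)$, where $M\ge4(r+1)r^2$. For each $i$, consider the least tuple in which all $y_j$ with $j\ne i$ are true. On these $M$ tuples, an argument is constantly $1$ if it is forced to $1$ or implied by two of the $y_j$. Otherwise it agrees with the unique $y_j$ that implies it, or is constantly $0$. Identify the arguments accordingly with $c_1$, $y_j$ or $c_0$.

Besides the long clause, the prime clauses of the result are clauses on $c_0,c_1$, implications $(y_j\to c_1)$ and $(c_0\to y_j)$, and negative clauses that contain $\neg c_0$ and some $\neg y_j$. Call the last kind \emph{extra}. Let $U$ be a set of at least $M/4$ of the $y_j$ that have the same kinds of implications. We choose $r$ disjoint blocks in $U$, identify each block to one variable $x_i$, and identify all other $y_j$ with $c_1$. The long clause becomes $(\neg c_1\vee\neg x_1\vee\dots\vee\neg x_r)$.

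If every extra clause omits fewer than $r^2$ members of $U$, take blocks of size $r^2$. At least $r^2$ members of $U$ are left over, so the long clause subsumes all extra clauses. Otherwise some extra clause omits a set $U'\subseteq U$ of size $r^2$. We place the blocks in $U'$, so this clause becomes $(\neg c_0\vee\neg c_1)$. If some $r$-element set $V\subseteq U'$ is such that no extra clause lies within $V+c_0$, we use its elements as blocks. Then $(\neg c_0\vee\neg c_1)$ subsumes all extra clauses. If there is no such $V$, we split $U'$ into blocks of size $r$. This yields $(\neg c_0\vee\neg x_i)$ for every $i$, and these clauses subsume the remaining extra ones.

In each case we obtain the long clause, some clauses on $c_0,c_1$, and, for every $i$, the same selection from $(x_i\to c_1)$, $(c_0\to x_i)$ and $(\neg c_0\vee\neg x_i)$. One of these finitely many patterns occurs for infinitely many $r$, and by identification for all $r\ge1$. Its prime clauses can be computed in polynomial time. With $c_0=0$ and $c_1=1$ it is the negative $r$-clause. We can now encode \textsc{Hitting Set} by a crisp negative clause for each set and a soft constraint $(x=1)$ for each element. The assignments are available by Theorem~\ref{thm:old}(3).
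\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with explicit encodings. For a trivial language, a constant assignment is optimal. Under (B) we apply Theorem~\ref{thm:bij}. Under (C) we apply Theorem~\ref{thm:ihs}, with $w=\Oh(\log n)$ by~\eqref{eq:width}.

Under (A), say with negative clauses, set to $1$ exactly the variables that some constraint forces to $1$. If this does not satisfy the formula, it violates a prime negative clause. Take the constraint of this clause and one forcing constraint for each of its variables. These form a hitting list of size $\Oh(\log n)$, so the weighted problem is \FPT.

Now let $\Gamma$ be nontrivial and fail (A) and (B). Suppose first that it is bijunctive with $2K_2$-free Gaifman graphs. If it is IHS, its positive ladders are unbounded, and otherwise its ladders are unbounded. So (C) fails, and Lemma~\ref{lem:hardladder} shows that both problems are hard.

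Suppose next that $\Gamma$ is not of this kind. Triviality and the other exceptions in Theorem~\ref{thm:old}(2) are finitely many conditions of the form ``every relation has a given property''. So some finite subset of $\Gamma$ fails all those that $\Gamma$ fails. Hence \WMinSAT{\Gamma} is \Wone-hard, and so is \MinSAT{\Gamma} unless $\Gamma$ is IHS with $2K_2$-free arrow graphs. In that last case, either (C) holds or Lemma~\ref{lem:hardladder} applies.

For the clausal encoding, the same proof works if the width is bounded. A nontrivial language of unbounded width is not bijunctive. If it is IHS, it is hard by Lemma~\ref{lem:wide}. If not, a finite subset of it is hard by Theorem~\ref{thm:old}(2).
\end{proof}

Finally we justify the convention on repeated variables, by a finite-extension diagonalization. For $\Sigma\subseteq\mathbb N$, let $\Gamma_\Sigma$ consist of the two assignments and the chains whose lengths lie in $\Sigma$. Here we do not close under identification. Each constraint must be written as a scope together with the full list of tuples of a member of $\Gamma_\Sigma$, and reductions must output such instances.

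\begin{proposition}\label{prop:ladner}
If $\FPT\ne\Wone$, then for some $\Sigma$ this version of \MinSAT{\Gamma_\Sigma} is neither \FPT{} nor \Wone-hard.
\end{proposition}
\begin{proof}
There are countably many algorithms with a claimed FPT time bound, and countably many candidate FPT-reductions from \textsc{Clique}. We defeat them one at a time, keeping disjoint finite sets of accepted and rejected lengths.

With all lengths not yet rejected, the problem is \Wone-hard by Theorem~\ref{thm:chain}, since chains can be padded. So a given algorithm is wrong or too slow on some such instance, and we accept the lengths in that instance. With only the accepted lengths, the problem is \FPT{} by Theorem~\ref{thm:bij}. So a given reduction is incorrect, or sometimes outputs a length that is not yet accepted. In the latter case we reject that length. Let $\Sigma$ be the set of all lengths that are eventually accepted.
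\end{proof}

\section{Conclusions}

We have classified \MinSAT{\Gamma} and \WMinSAT{\Gamma} for all Boolean languages. Beyond the finite obstructions, only long chains cause hardness, together with wide clauses when constraints are written clausally.

We did not optimize the polynomials in the exponents. The reduction for Theorem~\ref{thm:chain} has $k=2\kappa$ and $\ell=\Oh(\log n)$, so under the Exponential Time Hypothesis it excludes a running time of $2^{o(k\ell)}n^{\Oh(1)}$. We leave open how close one can get to this bound. It would also be interesting to know whether Lemma~\ref{lem:thin} removes the dependence on the size of the alphabet from other directed deletion problems.

\end{document}
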